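\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\F}{{\bf F}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\vspace{3mm}}

\begin{document}

\title{Algebraic relations between consecutive values of multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $f$ be a multiplicative function with values in a
number field. We prove that if $f(n)$ and $f(n+a)$ are non-zero and satisfy a fixed
polynomial equation on a set of positive upper logarithmic density, then $f(p)$ is a
root of unity times a fixed power of $p$, outside a set of primes with convergent sum of
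reciprocals. This solves Mangerel's problem of classifying the integer-valued
multiplicative functions for which the solutions of $f(n+a)=f(n)+b$ have logarithmic
density zero.

\section{Introduction}

The factorisations of $n$ and $n+1$ are expected to be independent, and so are the
values of a multiplicative function at these two integers. The function $f(n)=n$ shows
that there are exceptions. For bounded functions the exceptions are the subject of
Elliott's conjecture, whose logarithmically averaged two-point case is a theorem of Tao
[T]. For functions of unrestricted size the basic question is an algebraic one: when can
the points $(f(n),f(n+a))$ lie on a fixed curve for a positive proportion of $n$?

We fix some terminology. Multiplicative means that $f(1)=1$ and $f(mn)=f(m)f(n)$ for
coprime $m,n$. The logarithmic density of $A\subset\N$ is the limit of
$(\log x)^{-1}\sum_{n\in A,\,n\le x}1/n$, and its upper logarithmic density is the upper
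limit. The shift $a$ is always a positive integer.

\begin{definition}
The mass of a set $T$ of primes is $\sum_{p\in T}1/p$. We call $T$ sparse if its mass is
finite. A multiplicative function $g$ is of Dirichlet type if there is a Dirichlet
character $\chi$ with $g(p)=\chi(p)$ for all $p$ outside a sparse set.
\end{definition}

For the diagonal the question was answered by Mangerel in [M1].

\begin{theorem}
If $f:\N\to{\bf C}$ is multiplicative and the set of $n$ with $f(n+a)=f(n)\ne0$ has
positive upper logarithmic density, then $|f(p)|=1$ outside a sparse set.
\end{theorem}

In [M2] he turned to the equation $f(n+a)=f(n)+b$, with $b\neq0$ and $f$ integer-valued.
This is harder, because the equation is no longer a multiplicative relation. He
conjectured a classification of the $f$ for which its solutions have logarithmic density
zero, showed that the conjecture is tight, and proved a partial result. His method reduces
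the problem to the study of {\it local power maps}, that is, functions congruent to a power
of $n$ modulo a prime $\ell$. He studies these by a Kummer-theoretic strategy of Jones
[J], under the additional hypothesis that $\ell$ divides $f(\ell)$ for a set of primes
$\ell$ of positive density.

Our main theorem needs no hypothesis on $f$. It also covers all plane curves and all number
fields, and it is uniform in $f$.

\begin{theorem}\label{main}
Let $L$ be a number field, $f:\N\to L$ a multiplicative function, and $P\in L[X,Y]$ a
non-zero polynomial of degree at most $d$. Suppose that the set of $n$ with
$$f(n)f(n+a)\ne0,\qquad P(f(n),f(n+a))=0$$
has upper logarithmic density at least $\delta>0$. Then there is an integer $k$ such that
$f(p)/p^k$ is a root of unity for all primes $p$ outside a sparse set. The mass of this set
is bounded in terms of $a$, $d$ and $\delta$ alone.
\end{theorem}

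The plan of the proof is that of [M2]: reduce modulo a prime $\ell$, use Tao's theorem to
compare a power of $f$ with a Dirichlet character with values in $\F_\ell^*$, and then let
$\ell$ vary. The difficulty is that nothing ties the conductor of this character to
$\ell$. We write the limiting distribution of $(f(n),f(n+a))$ modulo $\ell$ as a product of
independent contributions, one from each prime. Two translates of a general curve meet in few
points, and this forces all the contributions except one to be concentrated. Let $q$ be the
remaining prime, and suppose that the character has large order at $q$. We bound the number of
points of a curve in a multiplicative subgroup twice, once in $\F_\ell$ and once in
$\F_q$. This shows that $q=\ell$ unless $\ell$ lies in an explicit set of density zero.

The theorem gives the classification asked for in [M2]. For a real-valued multiplicative
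function $g$, put
$$V(g)=\begin{cases}
\{(g(n),g(n+a)):n\ge1\}&\text{if $g$ is of Dirichlet type,}\\
\{(\pm g(n),\pm g(n+a)):n\ge1\}&\text{otherwise,}
\end{cases}$$
the two signs being independent.

\begin{cor}\label{gaps}
Let $f:\N\to\Z$ be multiplicative.

1. For every integer $b\ne0$ the set of $n$ with $f(n+a)=f(n)+b$ has a logarithmic density.
The density is positive if and only if one of the following holds:
\begin{itemize}
\item $|f(p)|=1$ outside a sparse set, and $V(f)$ contains a pair $(u,u+b)$;
\item $|f(p)|=p$ outside a sparse set, and $V(g)$ contains $(b/a,b/a)$, where
$g(n)=f(n)/n$.
\end{itemize}

2. Suppose that neither $\{p:|f(p)|\neq1\}$ nor $\{p:|f(p)|\ne p\}$ is sparse. Then for
every $B$ the set of $n$ with $f(n)\ne0$ and $|f(n+a)-f(n)|\le B$ has logarithmic density
zero.
\end{cor}

Negative shifts are covered on replacing $(a,b)$ by $(-a,-b)$. We prove the theorem in
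Section 2 and the corollary in Section 3. The last section discusses two extensions
that we do not prove.

\section{Proof of theorem}

In this section a quantity is called {\it bounded} if it is bounded in terms of $a$, $d$ and
$\delta$. Densities of sets of primes are natural densities.

For a prime $\ell$, a {\it curve of size $d$} is a subset of $(\F_\ell^*)^2$ of one of two
kinds. A {\it binomial} curve is given by an equation $X^rY^s=c$, with $(r,s)\neq(0,0)$ and
$|r|,|s|\le d$. A {\it general} curve is the zero set of an absolutely irreducible
polynomial over $\F_\ell$, of degree at most $d$, whose exponents $(i,j)$ do not all lie on
a line. Such a polynomial does not define a translate of a subtorus. Both kinds are stable
under translation in the group $(\F_\ell^*)^2$.

Besides the Cebotarev density theorem and classical upper bound sieves, we use two
published results. For functions $g,h$ of modulus at most 1 put
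$${\bf D}(g,h;x)^2=\sum_{p\le x}\frac{1-{\rm Re}\,g(p)\overline{h(p)}}{p}.$$

\noindent{\bf (T)} (Corollary 1.5 of [T].) {\it Let $g_1,g_2$ be multiplicative functions
of modulus at most 1. Suppose that $\inf_{|t|\le Ax}{\bf D}(g_1,\chi(n)n^{it};x)\to\infty$
as $x\to\infty$, for every Dirichlet character $\chi$ and every $A\ge1$. Then for all
integers $M\ge1$ and $b_1\ne b_2$ with $b_1,b_2\ge0$,}
\begin{equation}\label{tao}
\sum_{n\le x}\frac{g_1(Mn+b_1)\,g_2(Mn+b_2)}{n}=o(\log x).
\end{equation}

\noindent{\bf (CZ)} (Corollary 2 of [CZ]; for lines see also [GV].) {\it There is a constant
$c_d$, depending only on $d$, with the following property. If $C$ is a general curve of size
$d$ and $M\subset\F_\ell^*$ is a subgroup, then every coset of $M\times M$ contains at most
$c_d(|M|^{2/3}+|M|^2/\ell)$ points of $C$.}

\vspace{3mm}

Most of the work lies in a statement about a single finite field.

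\begin{prop}\label{local}
Given $a,d,\delta$, there are a positive integer $E$, a constant $C_0$ and a set ${\cal E}$
of primes of density zero with the following property. Let $\ell\notin{\cal E}$ be a prime,
$F:\N\to\F_\ell^*$ a multiplicative function and $C$ a curve of size $d$. Suppose that
$(F(n),F(n+a))\in C$ on a set of upper logarithmic density at least $\delta$. Then there is
an integer $k$ such that $F(p)^E=p^k$ in $\F_\ell^*$ for all $p$ outside a set of mass at most
$C_0$.
\end{prop}

We need four lemmas. The first is standard.

\begin{lemma}\label{finite}
Let $g_1$ be a multiplicative function with values in a finite group of roots of unity. If
$g_1$ is not of Dirichlet type, then (\ref{tao}) holds for every multiplicative $g_2$ of
modulus at most 1.
\end{lemma}

\pf Suppose that the hypothesis of (T) fails. Then ${\bf D}(g_1,\chi(n)n^{it};x)=O(1)$
along a sequence $x\to\infty$, with $\chi$ fixed and $t=O(x)$. Choose $w\ge1$ with $g_1^w=1$ and
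$\chi^w$ principal. The triangle inequality for ${\bf D}$ gives
${\bf D}(1,n^{iwt};x)=O(1)$. Now
$${\bf D}(1,n^{iu};x)^2=\log\log x-\log|\zeta(1+1/\log x+iu)|+O(1).$$
For $1<\sigma\le2$ we have $\zeta(\sigma+iu)\ll(\log|u|)^{2/3}$ if $|u|\ge2$, by the
Vinogradov--Korobov bound, and $\zeta(\sigma+iu)\ll1/|u|$ if $0<|u|\le2$. Hence
$t=O(1/\log x)$, and so ${\bf D}(g_1,\chi;x)=O(1)$. As $g_1\overline\chi$ takes finitely many
values, $g_1(p)=\chi(p)$ outside a sparse set. \done

Let $G$ be a finite abelian group and $F:\N\to G$ a multiplicative function. We describe the
distribution of $(F(n),F(n+a))$; descriptions of this kind for $F(n)$ alone go back to Ruzsa
[R]. The characters $\psi$ of $G$ for which $\psi\circ F$ is of Dirichlet type form a group.
It is the character group of $G/H$ for a subgroup $H\subset G$. We write $\bar F$ for $F$
modulo $H$.

The Dirichlet character attached to such a $\psi$ is unique as a character of
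$\widehat\Z^*=\prod_p\Z_p^*$, because the primes in a reduced residue class do not form a sparse set.
It therefore depends multiplicatively on $\psi$. By duality we get a continuous homomorphism
$\widehat\Z^*\to G/H$. Let $\xi_p:\Z_p^*\to G/H$ be its components, of which all but finitely
many are trivial, and put $\gamma_p=\prod_{p'\ne p}\xi_{p'}(p)$. By construction
$$T_0=\{p:\ \xi_p\neq1\ \text{ or }\ \bar F(p)\ne\gamma_p\}$$
is sparse. Define $\phi_p:\Z_p\setminus\{0\}\to G/H$ by
$$\phi_p(p^eu)=\xi_p(u)\,\bar F(p^e)\,\gamma_p^{-e}\qquad(e\ge0,\ u\in\Z_p^*).$$
If $n=\prod p^{e_p}$ then $\prod_p\xi_p(n/p^{e_p})=\prod_p\gamma_p^{e_p}$, and so
\begin{equation}\label{product}
\bar F(n)=\prod_p\phi_p(n).
\end{equation}
Let $x_p\in\Z_p$ be independent random variables distributed according to Haar measure, and put
$$Z_p=(\phi_p(x_p),\phi_p(x_p+a))\in(G/H)^2.$$
The probability that $Z_p\ne1$ is at most $2/p^2$ if $p\notin T_0$, and at most $2/p$ if
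$\xi_p=1$. So almost surely all but finitely many $Z_p$ are trivial.

\begin{lemma}\label{model}
For every $z\in G^2$ the set of $n$ with $(F(n),F(n+a))=z$ has a logarithmic density
$\nu(z)$. The probability measure $\nu$ is invariant under $H\times H$, and its image in
$(G/H)^2$ is the law of $\prod_pZ_p$.
\end{lemma}

\pf The function $\phi_p$ is locally constant away from 0. By the Chinese remainder theorem,
$\prod_{p\le y}(\phi_p(n),\phi_p(n+a))$ has a limiting distribution in natural density, namely
the law of $\prod_{p\le y}Z_p$. For large $y$, the factors with $p>y$ are all trivial outside a
set of $n$ of upper density at most $2\sum_{p>y,\,p\in T_0}1/p+2\sum_{p>y}1/p^2$. This tends to 0.
By (\ref{product}), the limiting distribution of $(\bar F(n),\bar F(n+a))$ is the law of
$\prod_pZ_p$.

Thus the logarithmic mean of $\psi(F(n))\psi'(F(n+a))$ exists when the characters $\psi,\psi'$
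are both trivial on $H$. In all other cases it exists and vanishes, by Lemma \ref{finite}.
Fourier inversion on $G^2$ finishes the proof. \done

For a random element $X$ of a finite abelian group put $Q(X)=\max_z\Pr(X=z)$. Applying a map to
$X$ does not decrease $Q$. For independent $X,Y$ we have
$$Q(X)Q(Y)\le Q(XY)\le Q(X).$$

\begin{lemma}\label{conc}
Let $q$ be a prime, let $(r,s)\ne(0,0)$ with $|r|,|s|\le d$, and put
$U_p=\phi_p(x_p)^r\phi_p(x_p+a)^s$. Suppose that $Q(\prod_{p\ne q}U_p)\ge\eta>0$. Then there
is a positive integer $e$ such that
$$\bar F(p)^e=\xi_q(p)^e$$
for all $p$ outside a set $T$ containing $q$. Both $e$ and the mass of $T$ are bounded in terms of
$a,d,\eta$.
\end{lemma}

\pf We first bound the order $m$ of the image of $\xi_p$, for $p\ne q$. We know that
$Q(U_p)\ge\eta$. Put $R(x)=x^r(x+a)^s$, so that
$$\frac{R'(x)}{R(x)}=\frac{(r+s)x+ra}{x(x+a)}.$$
Once the valuations of $x_p$ and $x_p+a$ are fixed, prescribing $U_p$ confines the unit part of
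$R(x_p)$ to one coset of $\ker\xi_p$. Such a coset has measure at most $1/m$.

Suppose that $p>\max(a,2d,6/\eta)$. Outside at most three residue classes modulo $p$, the numbers
$x$, $x+a$ and $R'(x)$ are units. By Hensel's lemma $R$ maps each of the remaining classes
isometrically onto a residue class. At most $2d$ of them have the same image, since $R$ modulo $p$ is
non-constant of degree at most $2d$. Hence $\eta\le3/p+2d/m$, and $m\le4d/\eta$.

For each of the finitely many other $p$, and each $(r,s)$, remove from $\Z_p$ balls of total
measure at most $\eta/2$ around the zeros of $x(x+a)((r+s)x+ra)$. What is left is compact and open.
It is a finite union of balls on each of which $x$ and $x+a$ have constant valuations and $R$
multiplies distances by a constant. These balls depend only on $p,r,s,a,\eta$. So
$\eta\le\eta/2+O(1/m)$, and $m$ is again bounded.

Thus there is an $e_1\ge1$, depending only on $a,d,\eta$, with $\xi_p^{e_1}=1$ for all $p\ne q$. In
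particular $\gamma_p^{e_1}=\xi_q(p)^{e_1}$ for $p\neq q$. Let $t=r$ if $r\ne0$, and $t=s$ otherwise.
For $p\nmid2aq$ put
$$z_p=(\bar F(p)/\xi_q(p))^{te_1}.$$
If $x_p$ and $x_p+a$ are units then $U_p^{e_1}=1$. This event has probability $\alpha\ge1/3$. If
$x_p$ (or $x_p+a$, when $r=0$) has valuation 1, then $U_p^{e_1}=z_p$. This event has probability
$\beta\ge2/(3p)$.

The rest is the usual Fourier proof of the Kolmogorov--Rogozin inequality. For $|z|=1$ we have
$|\alpha+\beta z|\le\alpha+\beta-\alpha\beta(1-{\rm Re}\,z)$. Let $\psi$ be a character of $G/H$,
and write $\psi(z_p)=\exp(2\pi i\theta_p)$ with $|\theta_p|\le1/2$. Since
$1-\cos2\pi\theta_p\ge8\theta_p^2$,
$$|{\bf E}\,\psi(U_p^{e_1})|\le1-8\alpha\beta\theta_p^2\le\exp(-\theta_p^2/p).$$
Let $T'$ be a non-empty finite set of primes $p\nmid2aq$ for which $z_p$ has order greater than
$2/\eta$, and let $S$ be its mass. Write ${\bf E}_\psi$ for the average over $\psi$. Fourier inversion
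and the convexity of the exponential give
$$\eta\le Q\Big(\prod_{p\in T'}U_p^{e_1}\Big)
\le{\bf E}_\psi\exp\Big(-\sum_{p\in T'}\frac{\theta_p^2}{p}\Big)
\le\sum_{p\in T'}\frac1{pS}\,{\bf E}_\psi\exp(-S\theta_p^2).$$
If $z_p$ has order $w$, then $\psi(z_p)$ is uniformly distributed on the $w$th roots of unity. Hence
$${\bf E}_\psi\exp(-S\theta_p^2)\le\frac1w\sum_{j\in\Z}\exp(-Sj^2/w^2)\le\frac1w+\sqrt{\frac\pi S}.$$
It follows that $\eta\le\eta/2+\sqrt{\pi/S}$, that is, $S\le4\pi/\eta^2$. The lemma therefore holds
with $e=e_1\,d!\,\lceil2/\eta\rceil!$. \done

The next lemma describes the primes $\ell$ that we shall discard.

\begin{lemma}\label{sieve}
Fix $h_0$. Let ${\cal E}(h_0)$ be the set of primes $\ell=h'm+1$, with $1\le h'\le h_0$, such that
one of the following holds:
\begin{itemize}
\item[(i)] $hm+1$ is prime for some $h\ne h'$ with $1\le h\le h_0$;
\item[(ii)] $m=q^im_1$, where $q$ is prime, $i\ge1$ and $m_1$ divides $q-1$.
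\end{itemize}
Then ${\cal E}(h_0)$ has density zero.
\end{lemma}

\pf Fix $h'$; we count $\ell\le x$. By Brun's sieve, two fixed non-proportional linear polynomials
are simultaneously prime at $O(x/\log^2x)$ integers up to $x$ (see [HR]). This deals with (i). In
(ii) there are at most $x^{1/2+o(1)}$ triples $(q,i,m_1)$ with $i\ge2$.

Let $i=1$ and fix a large $y$. For each $m_1\le y$, Brun's sieve applied to $q$ and $h'm_1q+1$ gives
$O(x/\log^2x)$ primes. For general $m_1$ we have $\ell=1+h'm_1+h'm_1^2t$ with $t\ge1$. By the
Brun--Titchmarsh inequality, the range $y<m_1\le x^{1/4}$ contributes
$$\ll\frac{x}{\log x}\sum_{m_1>y}\frac1{m_1\varphi(m_1)}.$$
The range $m_1>x^{1/4}$ contributes at most $\sum x/m_1^2\ll x^{3/4}$. Now let $x\to\infty$ and then
$y\to\infty$. \done

\noindent{\bf Proof of Proposition \ref{local}:} Apply the construction above with $G=\F_\ell^*$, and
put $D=|H|$. By Lemma \ref{model} we have $\nu(C)\ge\delta$. One of the two coordinate projections has
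fibres of size at most $d$ on $C$. As $\nu$ is invariant under $H\times H$, this gives
$\nu(C)\le d/D$. So $D$ is bounded.

\vspace{3mm}

\noindent{\bf Claim 1:} There are a prime $q$ and a bounded $e\ge1$ such that $\bar F(p)^e=\xi_q(p)^e$
outside a set of bounded mass. If $C$ is binomial we may take $q=\ell$.

\vspace{3mm}

If $C$ is given by $X^rY^s=c$, then $Q(\prod_{p\neq\ell}U_p)\ge Q(\prod_pU_p)\ge\delta$, and Lemma
\ref{conc} applies.

Let $C$ be general. Choose a set-theoretic section $G/H\to G$ that sends 1 to 1. Applying it to each
coordinate, lift $Z_p$ to $\tilde Z_p\in G^2$. Let $W$ be uniformly distributed on $H\times H$ and
independent of the $x_p$. By Lemma \ref{model}, $\nu$ is the law of $W\prod_p\tilde Z_p$.

Let $\Sigma\subset G^2$ be the group of translations that multiply the equation of $C$ by a scalar.
Its elements satisfy two independent monomial equations with exponents of size at most $d$, so
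$|\Sigma|\le2d^2$. If $z\notin\Sigma$, then $|C\cap zC|\le d^2$ by B\'ezout's theorem. Now let $X,Y$ be
independent random elements of $G^2$, and let $X'$ be a further independent copy of $X$. By the
Cauchy--Schwarz inequality, and separating the case $X'/X\in\Sigma$,
\begin{equation}\label{sidon}
\Pr(XY\in C)^2\le\Pr(XY\in C,\ X'Y\in C)\le2d^2Q(X)+d^2Q(Y).
\end{equation}

Put $\eta=\delta^2/(4d^2)$. If $Q(\prod_{p\le y}\tilde Z_p)\ge\eta$ for all $y$, then
$Q(\prod_p\tilde Z_p)\ge\eta$, and we take $q=\ell$. Otherwise let $q$ be the least prime with
$Q(\prod_{p\le q}\tilde Z_p)<\eta$. Apply (\ref{sidon}) to $X=\prod_{p\le q}\tilde Z_p$ and
$Y=W\prod_{p>q}\tilde Z_p$. We find $Q(\prod_{p>q}\tilde Z_p)\ge Q(Y)\ge\eta$. Also
$Q(\prod_{p<q}\tilde Z_p)\ge\eta$, by the choice of $q$. So in both cases
$Q(\prod_{p\ne q}Z_p)\ge\eta^2$. Lemma \ref{conc}, with $(r,s)=(1,0)$, proves the claim.

Let $m$ be the order of the image of $\xi_q$. It divides $\ell-1$.

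\vspace{3mm}

\noindent{\bf Claim 2:} There are bounded $m_0,h_0$ such that if $q\ne\ell$ and $m>m_0$, then
$\ell\in{\cal E}(h_0)$.

\vspace{3mm}

Here $C$ is general. Conditioning on $W$ and on the $x_p$ with $p\neq q$, we find a translate $C'$ of $C$
with
\begin{equation}\label{one}
\Pr(\tilde Z_q\in C')\ge\delta.
\end{equation}

We first count points in $\F_\ell$. Let $j$ be the least positive integer with $2^{1-j}\le\delta/2$.
The probability that $x_q$ or $x_q+a$ has valuation at least $j$ is at most $\delta/2$. So we can
prescribe these two valuations and still have $\tilde Z_q\in C'$, on an event of probability at least
$\delta/(2j^2)$.

Let $M\subset G$ be the inverse image of $\xi_q(\Z_q^*)$, so that $|M|=Dm$. On our event
$\tilde Z_q$ lies in one coset of $M\times M$. The part of the event on which it takes any given value
has probability at most $1/m$, since that value determines $\xi_q$ of the unit part of $x_q$. By (CZ),
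$$\frac{\delta}{2j^2}\le\frac{c_d}{m}\Big((Dm)^{2/3}+\frac{(Dm)^2}{\ell}\Big).$$
If $m_0$ is large enough, it follows that $h'=(\ell-1)/m$ is bounded.

The part of $m$ prime to $q$ divides $q-1$. So if $q$ divides $m$, we are in case (ii) of Lemma
\ref{sieve}.

Suppose that $q$ does not divide $m$. We now count points in $\F_q$. The homomorphism $\xi_q$ factors
through $\F_q^*$. Let $K\subset\F_q^*$ be its kernel and $h=|K|$, so that $q=hm+1$. As $q>m_0$, we may
assume that $q>\max(a,4/\delta)$. If $x_q$ reduces to $x\in\F_q\setminus\{0,-a\}$, then
$Z_q=(\xi_q(x),\xi_q(x+a))$. By (\ref{one}), at least $\delta q-2\ge\delta q/2$ of these $x$ give a point
of $C'$.

For each of the $m$ values of $\xi_q(x)$, the curve $C'$ allows at most $d$ values of $\xi_q(x+a)$. So
the points $(x,x+a)$ in question lie in at most $dm$ cosets of $K\times K$. They also lie on the line
$Y=X+a$, which is a general curve of size 1 over $\F_q$. By (CZ),
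$$\frac{\delta hm}{2}\le c_1dm\Big(h^{2/3}+\frac hm\Big).$$
If $m_0$ is large enough, it follows that $h$ is bounded. Since $q\ne\ell$ we have $h\ne h'$, and we are
in case (i) of Lemma \ref{sieve}. This proves the claim.

\vspace{3mm}

Take ${\cal E}={\cal E}(h_0)$, and let $\iota:G/H\to G$ be induced by $x\mapsto x^D$. Claim 1 gives
$F(p)^{De}=\iota(\xi_q(p))^e$ outside a set of bounded mass. By Claim 2, either $m\le m_0$ or $q=\ell$. In
the first case $F(p)^{Dem}=1$ outside that set. In the second, $\iota\circ\xi_\ell$ factors through
$\F_\ell^*$, because $|G|$ is prime to $\ell$. It is then an endomorphism of a cyclic group, and so a
power map. In both cases a bounded power of $F(p)$ is a fixed power of $p$. We take for $E$ the factorial
of the bound. \done

To pass from finite fields to $L$ we compare two primes $p$ at a time. The use of Kummer theory and the
Cebotarev density theorem for such a purpose is found in [CS], and in [K] it serves to show that exponents
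do not depend on the prime. Jones [J] sieves with many Kummer extensions at once, in order to work with a
set of positive upper density. The following proposition is a form of his argument, and we include the proof.

\begin{prop}\label{kummer}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2\in L^*$, with $\alpha_1,\alpha_2$ multiplicatively independent.
Suppose that for all primes $\fl$ of $L$ in a set of positive upper density there is an integer $k_\fl$
with $\beta_i\equiv\alpha_i^{k_\fl}$ mod $\fl$ for $i=1,2$. Then there is a $k\in\Q$ with
$\beta_i=\alpha_i^k$ in $L^*\otimes\Q$ for $i=1,2$.
\end{prop}

\pf Raising the four numbers to a common power, we may assume that they generate a free abelian group,
with basis $t_1,\dots,t_r$. Attach to $\prod t_j^{n_j}$ the linear form $\sum n_jz_j$, and let $A_i,B_i$ be
the forms attached to $\alpha_i,\beta_i$. Put $\Phi=A_1B_2-A_2B_1$. The forms $A_1,A_2$ are linearly
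independent. So if $\Phi=0$, unique factorisation gives $B_i=kA_i$, as required. We assume that
$\Phi\neq0$ and show that the primes $\fl$ have density zero.

For a prime $\lambda$ put $L_\lambda=L(\zeta_\lambda,t_1^{1/\lambda},\dots,t_r^{1/\lambda})$. Let $n$ be a
product of distinct, sufficiently large primes $\lambda$. Then $[L(\zeta_n):L]=\varphi(n)$. The $t_j$ are
independent modulo $\lambda$th powers in $L$, since groups of $S$-units are finitely generated. They remain
so in $L(\zeta_n)$. Indeed, if $t\in L^*$ is not a $\lambda$th power, then $L(t^{1/\lambda})$ has degree
$\lambda$ over $L$ and does not contain $\zeta_\lambda$, so it lies in no abelian extension of $L$. By Kummer
theory the fields $L_\lambda$, $\lambda\mid n$, have degrees $(\lambda-1)\lambda^r$ and are linearly disjoint
over $L$.

Identify ${\rm Gal}(L_\lambda/L(\zeta_\lambda))$ with $\F_\lambda^r$, where $z$ multiplies $t_j^{1/\lambda}$ by
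$\zeta_\lambda^{z_j}$. Conjugation acts on this subgroup by scalars. So the set of $z$ with $\Phi(z)\ne0$ is a
union of conjugacy classes of ${\rm Gal}(L_\lambda/L)$. For large $\lambda$ it has at least
$\lambda^r-2\lambda^{r-1}$ elements, which is a proportion at least $1/(2\lambda)$ of the group.

Discard finitely many $\fl$. If $z\in\F_\lambda^r$ is the Frobenius of a prime above $\fl$, then
$t_j^{(N\fl-1)/\lambda}\equiv\zeta_\lambda^{z_j}$ modulo that prime. The congruences in the statement then give
$B_i(z)=k_\fl A_i(z)$, and so $\Phi(z)=0$. By the Cebotarev density theorem, our set of primes has upper density
at most $\prod_{\lambda\mid n}(1-1/(2\lambda))$. This can be made arbitrarily small. \done

We can now prove Theorem \ref{main}. Let $T_1$ be the set of $p$ with $f(p)=0$. If $f(n)\neq0$, then no prime
of $T_1$ divides $n$ exactly once. Hence $\prod_{p\in T_1}(1-1/p+1/p^2)\ge\delta$, and $T_1$ has mass at most
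$2\log(1/\delta)$. Let $f^*$ be the multiplicative function obtained from $f$ on replacing every zero value at a
prime power by 1. It agrees with $f$ wherever $f$ is non-zero. Replacing $f$ by $f^*$, we may assume that $f$
never vanishes. After enlarging $L$ and dividing $\delta$ by $d$, we may also assume that $P$ is absolutely
irreducible.

Let $\fl$ be a prime of $L$ whose residue field is a prime field $\F_\ell$. We exclude finitely many $\fl$, so
that the non-zero coefficients of $P$ are units at $\fl$ and $P$ remains absolutely irreducible modulo $\fl$. Let
$v$ be the valuation at $\fl$ and $\pi$ a uniformiser. Define a homomorphism $\rho_\fl:L^*\to\F_\ell^*$ by
$\rho_\fl(x)=x\pi^{-v(x)}$ mod $\fl$.

Suppose that $P(x,y)=0$ with $x,y\in L^*$. Let $P_0$ be the sum of those terms $c_{ij}X^iY^j$ of $P$ for which
$iv(x)+jv(y)$ is least. Then the reduction of $P_0$ vanishes at $(\rho_\fl(x),\rho_\fl(y))$. If the exponents of
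$P_0$ do not lie on a line, then $v(x)=v(y)=0$ and $P_0=P$, so this point lies on the general curve defined by $P$.
Otherwise $P_0$ is a monomial times a polynomial of degree at most $d$ in some $X^rY^s$ with $|r|,|s|\le d$. The
point then lies on one of at most $d$ binomial curves determined by $P_0$.

There are boundedly many possibilities for $P_0$. So $F=\rho_\fl\circ f$ satisfies the hypothesis of Proposition
\ref{local} for some curve of size $d$, with $\delta$ divided by a bounded number. We obtain bounded $E$ and $C_0$,
and a set ${\cal L}$ of primes of $L$ of density one, as follows. For each $\fl\in{\cal L}$ there are an integer
$k_\fl$ and a set $T_\fl$ of mass at most $C_0$ such that
\begin{equation}\label{system}
\rho_\fl(f(p))^E=p^{k_\fl}\qquad(p\notin T_\fl).
\end{equation}

It remains to remove the dependence of $T_\fl$ on $\fl$. Let $\theta_x(p)$ be the proportion of the
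$\fl\in{\cal L}$ of norm at most $x$ for which $p\in T_\fl$. Then $\sum_p\theta_x(p)/p\le C_0$. By a diagonal
argument, choose a sequence $x\to\infty$ along which every $\theta_x(p)$ has a limit $\theta(p)$. By Fatou's lemma
$\sum_p\theta(p)/p\le C_0$. So $T=\{p:\theta(p)\ge1/3\}$ has mass at most $3C_0$.

Let $p_1,p_2$ be distinct primes outside $T$. Then (\ref{system}) holds for both of them on a set of $\fl$ of upper
density at least $1/3$. For all but finitely many $\fl$, the element $\rho_\fl(f(p_i))$ is the reduction of $f(p_i)$.
Proposition \ref{kummer}, with $\alpha_i=p_i$ and $\beta_i=f(p_i)^E$, gives a $k\in\Q$ with $f(p_i)=p_i^k$ in
$L^*\otimes\Q$ for $i=1,2$. Either prime determines $k$, so one value of $k$ serves for all $p\notin T$. Taking the
valuation at a prime above an unramified $p\notin T$ shows that $k\in\Z$. Thus $f(p)/p^k$ is a root of unity for all
$p\notin T$, and the theorem is proved.

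\section{Proof of corollary}

We first study the functions that Theorem \ref{main} allows.

\begin{lemma}\label{tight}
Let $g:\N\to\Q$ be multiplicative, with $g(p)=\pm1$ outside a sparse set. For every $\epsilon>0$, the function $g$
takes finitely many values outside a set of upper density at most $\epsilon$. For every $(u,v)\in\Q^2$, the set of $n$
with $(g(n),g(n+a))=(u,v)$ has a logarithmic density, which is positive if and only if $(u,v)\in V(g)$.
\end{lemma}

\pf Define a completely multiplicative function $\sigma$ with values $\pm1$ as follows. If $g$ is of Dirichlet type,
its character $\chi$ is real; let $q_0$ be the modulus. We put $\sigma(p)=\chi(p)$ for $p\nmid q_0$, and $\sigma(p)=1$
for $p\mid q_0$. If $g$ is not of Dirichlet type, we put $q_0=1$, take $\sigma(p)=g(p)$ when $g(p)=\pm1$, and take
$\sigma(p)=1$ for the other primes. In both cases $g=\sigma w$, where $w$ is multiplicative and $w(p)=1$ outside a
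sparse set $S$.

Discard the $n$ divisible by $p^y$ for some $p\le y$, by $p^2$ for some $p>y$, or by some $p>y$ in $S$. Their upper
density tends to 0 as the integer $y$ grows. On the remaining integers $w$ agrees with a periodic function. So does
$\sigma$, if $g$ is of Dirichlet type and $y\geq q_0$. This proves the first assertion. It also proves that the density
exists when $g$ is of Dirichlet type.

If $g$ is not of Dirichlet type, then neither is $\sigma$. By Lemma \ref{finite}, with $g_1=\sigma$ and $g_2=\sigma$ or
$1$, the pair $(\sigma(n),\sigma(n+a))$ is logarithmically equidistributed on $\{\pm1\}^2$ in every arithmetic
progression. So the density exists. It is the average, over the four choices of signs, of the densities of the sets on
which $(w(n),w(n+a))=(\pm u,\pm v)$.

A pair outside $V(g)$ is never attained. Conversely, fix $n_0\ge1$ and a large $y>n_0+a$. Consider the progression
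$$n\equiv n_0\ \ {\rm mod}\ \ q_0\,n_0(n_0+a)\prod_{p\le y}p.$$
In it $n=n_0n'$ and $n+a=(n_0+a)n''$, where $n'\equiv n''\equiv1$ mod $q_0\prod_{p\le y}p$. We have $w(n')=w(n'')=1$
outside a subset of relative upper density at most $2\sum_{p>y,\,p\in S}1/p+2\sum_{p>y}1/p^2$, which is less than 1. So
$(w(n),w(n+a))=(w(n_0),w(n_0+a))$ on a subset of positive lower density. If $g$ is of Dirichlet type, then also
$\sigma(n')=\sigma(n'')=1$. In both cases every pair in $V(g)$ therefore has positive density. \done

Let $b\ne0$, and suppose that the solutions of $f(n+a)=f(n)+b$ have positive upper logarithmic density. Then so does the
set on which $f\neq0$. As in Section 2, it follows that $f(p)=f^*(p)$ outside a sparse set. Every solution $n$ satisfies
$P(f^*(n),f^*(n+a))=0$, where
$$P=(Y-X-b)(Y-b)(X+b).$$
The last two factors account for the cases $f(n)=0$ and $f(n+a)=0$. By Theorem \ref{main}, $|f(p)|=p^k$ outside a sparse
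set, and $k\ge0$ because $f$ is integer-valued. So for functions not of this shape the density exists and is zero.

Now let $f$ be of this shape, and put $g(n)=f(n)/n^k$. If $(g(n),g(n+a))=(u,v)$, our equation reads
\begin{equation}\label{poly}
v(n+a)^k-un^k=b.
\end{equation}
For fixed $(u,v)$ this has finitely many solutions unless it is an identity in $n$. It is an identity exactly when $k=0$
and $v=u+b$, or $k=1$ and $u=v=b/a$. Indeed, for $k\ge2$ the two leading coefficients would give $u=v=0$, and so $b=0$.

By the first assertion of Lemma \ref{tight}, finitely many pairs $(u,v)$ account for all $n$ outside a set of arbitrarily
small upper density. Hence the solutions have a logarithmic density. It is the sum of the densities of those pairs $(u,v)$
for which (\ref{poly}) is an identity. The second assertion of the lemma now gives part 1.

For part 2 it only remains to treat $b=0$. Suppose that $f(n+a)=f(n)\ne0$ on a set of positive upper logarithmic density.
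By Theorem \ref{main} and Lemma \ref{tight}, equation (\ref{poly}) with $b=0$ is an identity for some $u,v\neq0$. This
forces $k=0$, which is excluded by hypothesis. (This case also follows from Theorem 1.)

\vspace{3mm}

\noindent{\bf Remark:} The signs in the corollary cannot be removed, and they need not come from a character. If $f(n)$ is
$n$ times the Liouville function, then $f(n+1)-f(n)$ equals $1$ on a set of logarithmic density $1/4$, and equals $-1$ on
another.

\section{Other densities and other fields of values}

Logarithmic averaging enters our arguments only through Lemma \ref{finite}. Given that lemma with ordinary averages, the same
proofs yield Theorem \ref{main} and Corollary \ref{gaps} for natural density.

The assumption that the values lie in a number field is used in a more serious way. It supplies many primes at which $f$ can be
reduced to a function with values in a finite prime field. For a complex-valued function there may be no such prime. New
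examples also appear, such as $f(n)=\sqrt n$, for which $f(n+1)^2=f(n)^2+1$. We do not know the answer to the following.

\vspace{3mm}

\noindent{\bf Question:} Let $f:\N\to{\bf C}^*$ be multiplicative, and suppose that $(f(n),f(n+a))$ lies on a fixed algebraic
curve for a set of $n$ of positive upper logarithmic density. Is there a rational number $k$ such that $f(p)/p^k$ is a root of
unity outside a sparse set?

\section{References}

\noindent [CS] Corrales-Rodrig\'a\~nez, C., and Schoof, R., {\it The support problem and its elliptic analogue}, J. Number
Theory 64 (1997), 276--290.

\vspace{3mm}

\noindent [CZ] Corvaja, P., and Zannier, U., {\it Greatest common divisors of $u-1$, $v-1$ in positive characteristic and
rational points on curves over finite fields}, J. Eur. Math. Soc. 15 (2013), 1927--1942.

\vspace{3mm}

\noindent [GV] Garcia, A., and Voloch, J. F., {\it Fermat curves over finite fields}, J. Number Theory 30 (1988), 345--356.

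\vspace{3mm}

\noindent [HR] Halberstam, H., and Richert, H.-E., {\it Sieve methods}, Academic Press, 1974.

\vspace{3mm}

\noindent [J] Jones, N., {\it A local-global principle for power maps}, arXiv:1406.1946.

\vspace{3mm}

\noindent [K] Khare, C., {\it Reciprocity law for compatible systems of abelian mod $p$ Galois representations}, Canad. J.
Math. 57 (2005), 1215--1223.

\vspace{3mm}

\noindent [M1] Mangerel, A. P., {\it On equal consecutive values of multiplicative functions}, Discrete Analysis (2024).

\vspace{3mm}

\noindent [M2] Mangerel, A. P., {\it Gap problems for integer-valued multiplicative functions}, arXiv:2311.11636.

\vspace{3mm}

\noindent [R] Ruzsa, I. Z., {\it General multiplicative functions}, Acta Arith. 32 (1977), 313--347.

\vspace{3mm}

\noindent [T] Tao, T., {\it The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum
Math. Pi 4 (2016), e8.

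\end{document}
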